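\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},itemsep=3pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\umod}{\underline{mod}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\typ}{typ}
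\DeclareMathOperator{\DPic}{DPic}
\renewcommand\k{\Bbbk}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\XX{\mathbb X}
\newcommand\Se{\mathbb S}
\newcommand\Db{\mathcal D^{\mathrm b}}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\La{\Lambda}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}

\title[Orbit algebras of piecewise hereditary type]{Derived equivalence classification of selfinjective orbit algebras of piecewise hereditary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $B$ be a piecewise hereditary algebra over an algebraically closed field. We classify the orbit algebras of its repetitive category by arbitrary admissible groups, up to derived and up to stable equivalence. The two classifications coincide. A complete invariant is the derived category of the base together with one conjugacy class of autoequivalences. This extends Asashiba's classification for affine type and integer jump to all tame and wild types, including weighted projective lines, and to all fractional jumps. The main new tool is a transitivity theorem for mutations of helices that are invariant under a group of autoequivalences. We also show that these algebras form a class closed under stable equivalences of Morita type, and we determine the invariants that occur for every non-Dynkin quiver.
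\end{abstract}
\maketitle

\section{Introduction and the classification theorem}

Let $B$ be a finite-dimensional basic connected algebra over an algebraically closed field $\k$. Write $\wh B$ for its repetitive category, $B^{[i]}$ for the layers, and $\nu$ for the Nakayama automorphism. Asashiba \cite{A26} classified the orbit algebras $\wh B/\langle g\rangle$ up to derived and stable equivalence under two hypotheses: $B$ is derived equivalent to a hereditary algebra of affine type, and $g$ shifts all layers by one nonzero integer. The case of tree type and integer jump goes back to \cite{A02}. In this paper we allow every piecewise hereditary base and every admissible group.

We call $B$ \emph{piecewise hereditary} if $\Db(\md B)\simeq\Db(\cH)$ for a hereditary abelian category $\cH$. This is wider than the usage of \cite{A26}. By \cite{H01}, one can take $\cH=\md\k Q$ for an acyclic quiver $Q$, or $\cH=\coh\XX$ for a weighted projective line $\XX$.

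Any automorphism $g$ of $\wh B$ commutes with $\nu$ on objects, so some positive power $g^a$ preserves each of the finitely many $\nu$-orbits. Since $\wh B$ is connected and locally bounded, $g^a$ agrees on all objects with a single power $\nu^b$. We call $b/a$ the \emph{jump} of $g$. It is the average index of the layers containing the objects $g(x^{[0]})$. Hence it is a homomorphism $\Aut(\wh B)\to\frac1N\ZZ$, where $N=\rk K_0(B)$. If the jump is nonzero, then $\wh B/\langle g\rangle$ is a finite-dimensional selfinjective algebra, and after inverting $g$ we may take the jump to be positive.

\begin{dfn}
Let $B$ be piecewise hereditary, let $g$ have positive jump, and put $\La=\wh B/\langle g\rangle$. Let $G$ be the autoequivalence induced by $g$ on $\cD=\umod\wh B\simeq\Db(\md B)$. The \emph{type} $\typ(\La)$ is the pair $(\cD,G)$. Two pairs $(\cD',G')$ and $(\cD,G)$ are identified if there is a triangle equivalence $U:\cD'\to\cD$ with $UG'\cong GU$.
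\end{dfn}

Thus the type consists of the derived equivalence class of $B$ and the conjugacy class of $G$ in the derived Picard group. For a twisted $n$-fold extension, $G$ is the twist multiplied by the central element $\nu^n$, so the type is equivalent to the triple of \cite{A26}.

\begin{thm}\label{thm:main}
Let $B,B'$ be piecewise hereditary, and let $g\in\Aut(\wh B)$ and $g'\in\Aut(\wh{B'})$ have positive jumps. For $\La=\wh B/\langle g\rangle$ and $\La'=\wh{B'}/\langle g'\rangle$ the following are equivalent:
\begin{enumerate}
\item $\La$ and $\La'$ are derived equivalent;
\item $\umod\La$ and $\umod\La'$ are triangle equivalent;
\item $\umod\La$ and $\umod\La'$ are equivalent as $\k$-linear categories;
\item $\typ(\La)=\typ(\La')$.
\end{enumerate}
\end{thm}

A group of automorphisms is \emph{admissible} if it acts freely on the objects with finitely many orbits. The next theorem shows that cyclic groups suffice, and that the resulting class of algebras is closed.

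\begin{thm}\label{thm:closed}
Let $B$ be piecewise hereditary. Each of the following algebras is isomorphic to $\wh C/\langle f\rangle$ for some piecewise hereditary $C$ and some $f$ of positive jump:
\begin{enumerate}
\item $\wh B/\Pi$, where $\Pi$ is any admissible group;
\item any basic connected nonsimple selfinjective algebra that is stably equivalent of Morita type to such an orbit algebra.
\end{enumerate}
The stably equivalent algebras in \textup{(2)} are therefore derived equivalent.
\end{thm}

These results cover all selfinjective algebras of Euclidean, tubular, wild tilted and canonical type. They include the standard selfinjective algebras of polynomial growth, which are orbit algebras of this kind by \cite{Sko}.

Besides \cite{A02,A26}, several cases were known. Dynkin type is contained in \cite{A99}. One-parametric algebras are treated in \cite{BHS}, and weakly symmetric algebras of tubular type in \cite{BiHS}; see also \cite{HS}. These papers proceed through normal forms. Derived equivalence and stable equivalence of Morita type were recently shown to agree for Brauer graph algebras \cite{LCLX}. Large subclasses of our algebras are known to be closed even under arbitrary stable equivalences \cite{SY,KSY}.

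The implication (3)$\Rightarrow$(4) extends the method of \cite[Appendix~C]{A26}, with a new argument for tubular type. The main difficulty is (4)$\Rightarrow$(1). When the jump is not an integer, $g$ carries no layer to a layer, and tilting over the base is not equivariant. Instead we regard the simple $\wh B$-modules as a helix in $\cD$, in the sense of \cite{Bon}, which is invariant under $G$. We prove that any two invariant helices are connected by invariant mutations (Theorem~\ref{thm:trans}), and that such mutations lift to $\Db(\md\wh B)$.

Without symmetry, transitivity is due to Crawley-Boevey \cite{CB} and Meltzer \cite{Mel}. Lemma~\ref{lem:descent} adapts Ringel's proof \cite{Rin} and Meltzer's rank reduction. In Dynkin type the statement is close to Bessis' conjugacy theorem for periodic braids \cite{Bes}. Lifting simple modules by mutation appears in \cite{CKL}, and recovering a tilting complex from its simple objects is an idea of Rickard; see \cite{RR}.

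Two questions are left open. We determine which types occur for non-Dynkin quivers, but not for tubular or wild weighted projective lines. Also, we do not classify socle deformations that are not themselves orbit algebras.

Section~\ref{sec:pre} fixes conventions, and Section~\ref{sec:recover} recovers the type from the stable category. Sections~\ref{sec:helix}--\ref{sec:three} prove transitivity. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:lift}, and Theorem~\ref{thm:closed} is proved in Section~\ref{sec:closed}. Section~\ref{sec:ex} describes the types that occur.

\section{Preliminaries and conventions}\label{sec:pre}

All functors are $\k$-linear, and modules are finite-dimensional right modules. We write $D=\Hom_\k(-,\k)$, $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$, and $\chi$ for the Euler form. Objects are \emph{orthogonal} if $\Hom^*$ vanishes in both directions. In a semiorthogonal decomposition or an exceptional sequence, $\Hom^*$ vanishes from right to left. The Serre functor of $\cD=\Db(\cH)$ is $\Se=\tau[1]$, and we put $\nu=\Se[1]=\tau[2]$.

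\subsection{Hereditary categories}
We use the following standard facts; see \cite{H88,CB,GL87,GL91,LM93,LM00,LP,Mel}.

A connected $\cD$ is of \emph{quiver type}, \emph{wild sheaf type}, or \emph{tubular type}. Domestic weighted projective lines belong to quiver type, with $Q$ affine. In quiver type let $\cV$ be the Auslander--Reiten component $\ZZ Q$ containing the projectives. The shifts of its objects are called \emph{transjective}. In wild sheaf type let $\cV$ consist of the indecomposable bundles, whose components have shape $\ZZ A_\infty$. Unless the type is Dynkin or tubular, every autoequivalence is $F_0[m]$, where $F_0$ preserves $\cV$ and also preserves the regular modules, respectively $\coh\XX$.

\begin{enumerate}[label=\textup{(E\arabic*)}]
\item Let $E\in\cH$ be exceptional. If $E$ is a module or a bundle, then $E^\perp\cap\cH$ is the module category of a hereditary algebra. If $E$ is a torsion sheaf of length $\ell$, it is $\coh\XX'\times\md\k A_{\ell-1}$, and the indecomposables in the second factor are torsion sheaves shorter than $E$. For $\ell=1$, one weight is lowered by one and ranks are preserved.
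\item If $(E,F)$ is an exceptional pair in $\cH$, every nonzero map $E\to F$ is injective or surjective, and $\Hom^*(E,F)$ lies in a single degree.
\item Every exceptional sequence extends to a full one. Mutations and shifts act transitively on the full ones. Hence an autoequivalence that fixes the terms of one full exceptional sequence fixes every exceptional object.
\end{enumerate}

We also need a factorization property for bundles $V,V'$ and any tube $\cU$ of torsion sheaves:
\begin{equation}\label{eq:factor}
\text{every morphism $V\to V'[1]$ factors through $\add\cU$.}
\end{equation}
To see this, embed $V'$ into a twist $V''$ with cokernel in $\add\cU$ and $\Ext^1(V,V'')=0$.

In tubular type the weights are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The largest weight is $p=2,3,4,6$, and $K_0$ has rank $N=6,8,9,10$, respectively. We have $\tau^p=1$. The form $\chi(x,x)$ is positive semidefinite, and its radical $\ker(\tau-1)$ has rank two. The map $Z=(\rk,\deg):K_0\to\ZZ^2$ is surjective, is injective on the radical, and satisfies
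\begin{equation}\label{eq:RR}
\sum_{i=0}^{p-1}\chi(\tau^ix,y)=\det(Zx,Zy).
\end{equation}
Moreover $\ind\cD=\bigsqcup_{\theta\in\Theta}\cT_\theta$, where $\Theta$ is the ordered set of rational rays in the universal cover of $\RR^2\setminus\{0\}$. We call $\theta$ the \emph{phase}. Morphisms do not decrease the phase, and $[1]$ is a half turn. Autoequivalences act on $\ZZ^2$ through $\mathrm{SL}_2(\ZZ)$, and act on $\Theta$ transitively, preserving the order. One $\cT_\theta$ consists of the indecomposable torsion sheaves. Thus each $\cT_\theta$ is a family of orthogonal tubes. An object of quasi-length $\ell$ in a tube of rank $r$ has $Z$ equal to $\ell p/r$ times a primitive vector.

\subsection{Repetitive categories}
For $R=\wh B$ put $P_x=R(-,x)$, with top $S_x$ and socle $S_{\nu^{-1}x}$. There is an arrow $y\to x$ exactly when $\Ext^1(S_x,S_y)\ne0$. A piecewise hereditary algebra is triangular \cite[Lemma~5.2]{AKNY}. For triangular $B$, Happel's equivalence $\Db(\md B)\simeq\umod R$ extends the embedding of $\md B^{[0]}$ \cite{H88}. It identifies $\Se[1]$ with the functor induced by the Nakayama automorphism.

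\begin{lem}\label{lem:rigid}
Two triangle equivalences between derived categories of piecewise hereditary algebras are isomorphic if their restrictions to $\add T$ are isomorphic as linear functors, for some tilting object $T$.
\end{lem}
\begin{proof}
Derived equivalences between triangular algebras are standard \cite{Chen}. Apply this to $\End T$. A two-sided tilting complex that induces the identity on the projectives is the regular bimodule, as in \cite[Lemma~4.1]{A26}.
\end{proof}

Let $\cC$ be a skeletal Hom-finite category with local endomorphism rings and Serre functor $S$. We call any full subcategory $L$ a \emph{layer} if the $S^iL$ partition the objects and $\cC(S^iL,S^jL)=0$ for $j<i$.

\begin{lem}\label{lem:layer}
If $L$ is a layer of $\cC$, then $\cC\cong\wh L$. An isomorphism between layers of two such categories extends to an isomorphism of the categories, uniquely up to natural isomorphism.
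\end{lem}
\begin{proof}
Serre duality gives $\cC(X,SY)\cong DL(Y,X)$ as $L$-bimodules, and $\cC(L,S^jL)=0$ for $j>1$. This proves everything except uniqueness. Let $F$ be an automorphism, and let $\eta:\mathrm{Id}\cong F$ be given on $L$. There is a canonical isomorphism $\sigma:SF\cong FS$ compatible with the Serre traces. Extend $\eta$ to all layers by $\eta_{SX}=\sigma_X\circ S\eta_X$. It is natural within each layer. Let $u:X\to SY$ and $v:Y\to X$, with $X,Y$ in one layer. Both $\sigma_Y^{-1}F(u)$ and $S(\eta_Y)u\eta_X^{-1}$ pair with $F(v)$ to give the trace of $uv$. Hence they are equal, and $\eta$ is natural.
\end{proof}

\begin{lem}\label{lem:simples}
Let $R,R'$ be repetitive categories of piecewise hereditary algebras. A triangle equivalence $V:\umod R'\to\umod R$ that gives a bijection between the simple modules is induced by an isomorphism $R'\to R$. Two isomorphisms inducing linearly isomorphic stable equivalences are naturally isomorphic.
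\end{lem}
\begin{proof}
The bijection is an isomorphism of quivers commuting with $\nu$. It therefore sends a layer $L'$ to a layer $L$. The extension closures of the corresponding simples are $\md L'$ and $\md L$. So $V$ restricts to an equivalence between them, which comes from an isomorphism $L'\to L$. Extend this by Lemma~\ref{lem:layer} and apply Lemma~\ref{lem:rigid}. For the last assertion, the two isomorphisms are naturally isomorphic on $L'$, because $\md L'$ is full in $\umod R'$. Now use Lemma~\ref{lem:layer}.
\end{proof}

\begin{lem}\label{lem:height}
Consider either the opposite of the quiver of $R$ with $\omega=\nu^{-1}$, or $\ZZ Q$ with $\omega=\tau^{-1}$. Let a group $\Ga$ permute the vertices, preserving arrows, and suppose that $\langle\omega\rangle$ is a central subgroup of finite index. Let $\deg:\Ga\to\QQ$ be the homomorphism with $\deg\omega=1$. There is a real function $h$ on the vertices that increases strictly along arrows, satisfies $h(\ga x)=h(x)+\deg\ga$, and has the orbits of $\ker\deg$ as its level sets. Each $h^{-1}[t,t+1)$ is a layer, respectively a section.
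\end{lem}
\begin{proof}
Since $B$ and $Q$ have no oriented cycles, there is such a function $h_0$ for $\langle\omega\rangle$. Average $h_0(\ga x)-\deg\ga$ over $\Ga/\langle\omega\rangle$, and add a small generic constant on each $\Ga$-orbit. The last assertion follows from the definitions.
\end{proof}

We call $h$ a \emph{height}. For $R$, duality shows that $R(y,x)\ne0$ and $y\ne x$ imply $h(x)<h(y)\le h(x)+1$.

\begin{lem}\label{lem:orbit}
The pushdown $\pi:\cD\to\umod\La$ identifies $\umod\La$ with the orbit category $\cD/G$. Moreover $\Se\pi\cong\pi\Se$ as linear functors.
\end{lem}
\begin{proof}
The formula $\Hom(\pi X,\pi Y)=\bigoplus_j\cD(X,G^jY)$ is the usual covering formula; see the proof of \cite[Lemma~4.4]{A26}. By \cite{DS}, density follows once $R$ is locally support-finite.

For indecomposable $X\in\cD$, define $d(X)$ by $X\in\cH[d(X)]$. Then $d(\nu X)>d(X)$, so each value of $d$ is taken by finitely many simples. If $S$ lies in the top of an indecomposable nonprojective module $M$, then $\cD(M,S)\neq0$, so $d(S)-d(M)\in\{0,1\}$. For fixed $x$, the condition $M(x)\ne0$ forces one summand of the top into a finite set. It therefore bounds $d(M)$, and hence the whole top and the support.

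Finally, project $\Hom(\pi X,\pi\Se X)$ to its summand $j=0$ and take the Serre trace. This gives a Serre pairing that is natural in $X$.
\end{proof}

\section{Recovering the type from the stable category}\label{sec:recover}

\begin{prp}\label{prp:recover}
If there is a linear equivalence $V:\umod\La'\to\umod\La$, then $\typ(\La')=\typ(\La)$.
\end{prp}
\begin{proof}
Put $\cC=\umod\La$. If $\cC$ is semisimple, then $B=B'=\k$, and the number of indecomposables determines $G$. Otherwise $V$ induces an isomorphism of stable translation quivers \cite[Corollary~X.1.9]{ARS}. The shapes of the components then show that $\cD$ and $\cD'$ fall under the same one of the cases below. Recall that $V$ commutes with the Serre functors.

\medskip\noindent\textbf{(1) Dynkin type.}
The stable quiver is $\ZZ Q/\langle G\rangle$. The isomorphism lifts to the universal covers and conjugates $G'$ to $G^{\pm1}$ there \cite{Rie}. The sign is positive because both jumps are positive. By \cite{MY}, the derived Picard group is the automorphism group of the translation quiver $\ZZ Q$. Hence the types agree.

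\medskip\noindent\textbf{(2) Non-Dynkin quiver type, and wild sheaf type.}
Write $G=G_0[m]$ with $G_0\cV=\cV$. Then $m>0$ is twice the jump. In quiver type, take the components of $\cC$ of shape $\ZZ Q$ and divide by the infinite radical of $\cC$. In sheaf type, take the components of shape $\ZZ A_\infty$ and divide by the maps that factor through sums of objects in tubes. In both cases this kills the maps $\cV[i]\to\cV[j]$ with $i\ne j$, and no nonzero map within $\cV$. For sheaves this uses \eqref{eq:factor}. The quotient is therefore a disjoint union of $m$ copies of the connected category $\cV$.

The construction is preserved by $V$. Hence $m=m'$, and after shifting $\cV$ we obtain an equivalence $u:\cV'\to\cV$. Since $\Se^m\pi\cong\pi\tau^m[m]\cong\pi\tau^mG_0^{-1}$, we have
\begin{equation}\label{eq:return}
u\,\tau^m(G_0')^{-1}\cong\tau^mG_0^{-1}\,u\quad\text{on }\cV'.
\end{equation}

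Next, $u$ extends to a triangle equivalence $U:\cD'\to\cD$. In quiver type, $u$ sends a section to a section, so $\cD'\simeq\cD$. Every autoequivalence of $\cV$ then extends by \cite[Theorem~3.7]{MY}. In sheaf type, the short exact sequences of bundles are exactly the kernel--cokernel pairs in the additive category of bundles. So $u$ is exact. It extends to the derived categories of bundles, which are $\cD'$ and $\cD$.

As $U$ commutes with $\tau$ and $[1]$, formula \eqref{eq:return} gives $UG'\cong GU$ on $\cV'$. There is a tilting object in $\add\cV'$, so Lemma~\ref{lem:rigid} finishes this case.

\medskip\noindent\textbf{(3) Tubular type.}
A positive power of $G$ acts on $\Theta$ as a positive power of $\nu$. Hence $G\theta>\theta$ for all $\theta$, and the orbits are unbounded. By \eqref{eq:factor}, for $\alpha<\theta<\beta$ every map $\cT_\alpha\to\cT_\beta$ factors through the additive closure of any one tube of $\cT_\theta$.

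We first recognize the families $\pi\cT_\theta$. For a tube $\cU\subset\cT_\theta$, let $I_\cU$ be the ideal of $\cC$ generated by the objects of $\pi\cU$. Suppose that $\pi X,\pi Y\notin\pi\cU$ are indecomposable. Then $I_\cU(\pi X,\pi Y)$ is the sum of those $\cD(X,G^jY)$ for which a $G$-translate of $\theta$ lies strictly between the phases of $X$ and $G^jY$. Thus, for two tubes of one family, the ideals agree on objects outside these tubes. For tubes of different families they do not agree: by \eqref{eq:RR} there are nonzero maps between phases arbitrarily close to $\theta$ on either side. Hence $V$ sends each family $\pi\cT'_{\theta'}$ to a family $\pi\cT_\theta$.

Fix such a pair $\theta',\theta$. Represent $\ind\cC$ by the objects with phase in $[\theta,G\theta)$. This gives a grading
\[
\cC(\pi X,\pi Y)=\bigoplus_{j\ge0}\cD(X,G^jY).
\]
Let $J$ be the ideal of $\ind\cC$ generated by all maps from objects outside $\pi\cT_\theta$ to objects in $\pi\cT_\theta$. These maps have positive degree. Conversely, a map of degree $j$ factors successively through sums of objects with phases
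\[
\alpha_1<G\theta<\alpha_2<G^2\theta<\dots<\alpha_j<G^j\theta,
\]
where $\alpha_1$ is chosen above the phase of its source. So $J^j$ is the part of degree at least $j$.

Passing to the associated graded categories, $V$ gives a graded equivalence. The $\ZZ$-covering of this graded category is $\ind\cD$, with $G$ as deck transformation. We obtain a linear equivalence $F:\cD'\to\cD$ with $FG'\cong GF$ and $F\cT'_{\theta'}=\cT_\theta$.

We may assume that these two families consist of the torsion sheaves. The indecomposable sheaves are then the objects outside $\Se^{-1}\cT_\theta$ that have a nonzero map to $\cT_\theta$. So $F$ restricts to an equivalence $\coh\XX'\to\coh\XX$; let $U$ be its derived functor. The indecomposable sheaves form a layer of $\ind\cD$ for $\Se$, so $U\cong F$ as linear functors by Lemma~\ref{lem:layer}. Lemma~\ref{lem:rigid} now gives $UG'\cong GU$.
\end{proof}

\section{Invariant helices}\label{sec:helix}

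In Sections~\ref{sec:helix}--\ref{sec:three}, $\cD$ is a finite product of categories $\Db(\md\k Q)$ and $\Db(\coh\XX)$, and $N=\rk K_0(\cD)$. Objects are taken up to isomorphism.

\begin{dfn}
A \emph{symmetry group} of $\cD$ is a finitely generated abelian group $\Ga$, acting on the set of exceptional objects, with the following properties. Each element acts as some triangle autoequivalence does. There is a homomorphism $\deg:\Ga\to\QQ$ with finite kernel $\Ga_0$. There is a given element $\omega$ of degree one that acts as $\nu^{-1}$. We write $\deg\Ga=\frac1e\ZZ$.
\end{dfn}

\begin{dfn}
A \emph{helix} is a family $\cA=(\cA_t)_{t\in\RR}$ of thick subcategories, each generated by an exceptional sequence, with $\ga\cA_t=\cA_{t+\deg\ga}$ for all $\ga\in\Ga$. We require that the nonzero terms in each \emph{window} $[t,t+1)$ form a finite semiorthogonal decomposition of $\cD$.

A \emph{block} is a $\Ga_0$-orbit of pairwise orthogonal exceptional objects. The helix is \emph{complete} if each nonzero term is generated by a block. The shifts of the objects in these blocks are its \emph{members}. By an \emph{orbit} of the helix we mean the blocks at the positions in one coset of $\frac1e\ZZ$.
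\end{dfn}

It is enough to check one window, since $\cD=\langle\cA,\mathcal B\rangle$ implies $\cD=\langle\mathcal B,\Se^{-1}\cA\rangle$.

Let $f:\RR\to\RR$ be nondecreasing, with $f(t+\frac1e)=f(t)+\frac1e$. The \emph{contraction} $f_*\cA$ is the helix whose term at $s$ is generated by the $\cA_t$ with $f(t)=s$. Contractions generate an equivalence relation on helices. In particular, translates of a helix are \emph{equivalent}.

\begin{thm}\label{thm:trans}
Any two complete helices for the same symmetry group are equivalent.
\end{thm}

A \emph{motion} is a family $(\cA^u)_{0\le u\le1}$ in which each $\cA^{u_0}$ is a contraction of $\cA^u$ for all $u$ near $u_0$. Its ends are equivalent. Every contraction is realized by the motion $((1-u)\mathrm{id}+uf)_*\cA$, in which the terms travel continuously. The following two operations on a complete helix preserve its class.
\begin{itemize}
\item \emph{Sliding.} Translate a union of orbits, provided that its blocks only pass blocks orthogonal to them. This is a motion.
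\item \emph{Mutation.} Take two consecutive blocks from different orbits. Replace them by any sequence of blocks that decomposes the subcategory they generate, and do the same in all $\Ga$-translates. The old and new helices have a common contraction.
\end{itemize}

\subsection{Reduction at a member}
Call an exceptional object $E$ \emph{isotropic} if $\Ga_0E$ is a block and $\Hom^*(\ga E,E)=0$ whenever $0<\deg\ga<1$. Members of complete helices are isotropic.

Fix such an $E$. For $d\in\frac1e\ZZ$, let $\cP_d$ be generated by the $\ga E$ with $\deg\ga=d$. For $t\notin\frac1e\ZZ$ put
\[
\cD_t=\langle\cP_d\mid t<d<t+1\rangle^\perp={}^\perp\langle\cP_d\mid t-1<d<t\rangle .
\]
Write $\cD_{d-}$ and $\cD_{d+}$ for its values just below and just above $d$. Then $\langle\cD_{d-},\cP_d\rangle=\langle\cP_d,\cD_{d+}\rangle$, so mutation through $\cP_d$ is an equivalence between them. Composites of these equivalences will be called \emph{transport}. Transport commutes with $\Ga$.

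Put $\cD_E=\cD_{0+}$. By (E1) this is again a category of our kind, of smaller rank. Let $\ga$ act on its exceptional objects by $\ga$ followed by transport back to $\cD_E$. Transport from $\cD_{1+}$ is the restriction of the left adjoint of the inclusion $\cD_E\to\cD$. Composing this adjoint with $\Se^{-1}$ gives the inverse Serre functor of $\cD_E$. Hence $\Ga$ is a symmetry group of $\cD_E$.

A helix $\cA'$ of $\cD_E$ has an \emph{extension} to $\cD$. For $t\notin\frac1e\ZZ$, its term at $t$ is the transport of $\cA'_t$ to $\cD_t$. Its term at $d\in\frac1e\ZZ$ is generated by $\cP_d$ and the transport of $\cA'_d$ to $\cD_{d\pm}$; both signs give the same category. The window $(0,1]$ is obtained by mutations from $\cD=\langle\cD_E,\cP_{1/e},\dots,\cP_1\rangle$, so the extension is a helix.

Extension is a bijection from the complete helices of $\cD_E$ with $\cA'_0=0$ to the complete helices of $\cD$ with $\cA_0=\cP_0$. It also carries the motion attached to a contraction to a motion. Indeed, when terms arrive at $d$ from either side, they generate together with $\cP_d$ the prescribed term. Thus extension preserves equivalence.

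We prove Theorem~\ref{thm:trans} by induction on $N$, the case $N=0$ being trivial. The discussion above gives the following.

\begin{lem}\label{lem:common}
Assume the theorem in ranks less than $N$. Then two complete helices with a common member are equivalent.\qed
\end{lem}

Suppose that $\cD$ is disconnected. Choose one connected factor from each $\Ga$-orbit of factors. A helix of $\cD$ amounts to a helix of each chosen factor for its stabilizer. A complete helix has complete restrictions, and a contraction in one factor gives a motion in $\cD$. So the theorem follows by induction. If $e=1$, every helix contracts to the one with $\cA_0=\cD$. From now on $\cD$ is connected and $e\ge2$.

\subsection{The possible denominators}
If $\cD$ is neither Dynkin nor tubular, write each $\ga$ as $F_0[m]$. The integer $m$ is a homomorphism on $\Ga$ with value $-2$ at $\omega$. So $m=-2\deg\ga$ and $e\le2$.

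In tubular type $\Ga$ acts on $K_0$ through a finite group. For an invariant metric on $\RR^2$, it acts on $\Theta$ by rotations. Since $\omega$ is a full turn backwards,
\begin{equation}\label{eq:rot}
\ga\text{ rotates }\Theta\text{ by }-2\pi\deg\ga .
\end{equation}
In particular $e\in\{1,2,3,4,6\}$.

Whenever $e\le2$, put $\ga^\circ=\ga[2\deg\ga]$. This is an action of $\Ga$ with $\omega^\circ=\tau^{-1}$. It preserves $\cV$ and the regular modules in quiver type, and it preserves $\coh\XX$ in the other types.

In quiver type with $e\le 2$, apply Lemma~\ref{lem:height} to this action on $\cV$. Every section is a tilting object with hereditary endomorphism algebra. Hence the level sets of $h$ form a complete helix, which we call \emph{standard}. Every transjective object is a member of it.

\section{Transitivity for denominator two}\label{sec:two}

In this section $e=2$.

\begin{lem}\label{lem:descent}
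In quiver type, every complete helix is equivalent to a complete helix with a transjective member. In tubular and wild sheaf type, it is equivalent to a complete helix with a simple sheaf as a member.
\end{lem}
\begin{proof}
In Dynkin and affine type the first assertion holds because the members span $K_0$ and the regular modules do not. In wild quiver type, let $\cH$ be the module category defined by a window of the standard helix. In sheaf type let $\cH=\coh\XX$. In both cases $\Ga_0$ preserves $\cH$. We represent members by objects of $\cH$.

Suppose that, throughout an equivalence class of complete helices, all members are regular modules, respectively bundles. For such an object put
\[
w(E)=\min_{\ga\in\Ga}\dim\ga^\circ E,\qquad\text{respectively}\qquad w(E)=\rk E.
\]
This positive integer is invariant under the $\ga^\circ$. If $[E]=\sum m_j[E_j]$ for such objects with $m_j\ge0$, then $w(E)\ge\sum m_jw(E_j)$. Choose a helix in the class for which the sum of $w$ over a window is minimal.

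There are members $E,F$ at positions $s<t<s+1$ with $\Hom(E,F)\ne0$. Otherwise the extension closure of the members in a window would be an exact abelian subcategory of $\cH$ generating $\cD$. It would equal $\cH$, with the members as its simple objects. This is impossible, since $\md\k Q$ has a simple projective and $\coh\XX$ is not a length category. Choose $u:E\to F$ nonzero, with $t-s$ minimal. By (E2), $u$ is injective or surjective, and it is not invertible.

\medskip\noindent\textbf{(1) The two blocks lie in different orbits.}
Otherwise $F=\sigma E$, where $\sigma$ is an autoequivalence inducing $\ga^\circ$ and $\deg\ga=\frac12$. A power $\sigma^{2a}$ with $a>0$ acts on exceptional objects as $\tau^{-a}$.

In sheaf type $E$ and $F$ have equal rank, so $u$ is injective. Iterating gives a proper embedding $E\to\tau^{-a}E$. But $\deg\tau^{-a}E\le\deg E$ because $\XX$ is not domestic, a contradiction.

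In quiver type suppose that $u$ is injective. Its cokernel $C$ has only regular and preinjective summands, so $\sigma^{-j}C$ is a module for all large $j$. Then $\sigma^{-j}u$ is a proper embedding $\sigma^{-j}E\to\sigma^{-j+1}E$ for all large $j$. This is impossible in finite dimension. If $u$ is surjective, apply $\sigma^j$ to its kernel instead.

\medskip\noindent\textbf{(2) The two blocks can be made consecutive.}
Let $u$ be injective, and let $X$ be a member at a position in $(s,t)$. Then $\Hom(E,X)=0$ by minimality. Also $\Ext^1(E,X)=0$, being a quotient of $\Ext^1(F,X)=0$. So the block of $E$ is orthogonal to all intermediate blocks, and we slide its orbit to the right. If $u$ is surjective, we slide the orbit of $F$ to the left.

\medskip\noindent\textbf{(3) The weight decreases.}
The two blocks generate $\Db(\cW)$, where $\cW\subset\cH$ is exact abelian, extension closed and $\Ga_0$-stable. It is perpendicular to the remaining members of a window. In sheaf type these include a bundle. So $\cW$ is the module category of an acyclic quiver, by (E1).

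The finite group $\Ga_0$ permutes the simples of $\cW$. By acyclicity its orbits are blocks and can be ordered semiorthogonally. Mutate to these blocks. The matrix of multiplicities of the simples in the old members is nonnegative and invertible. It is not a permutation matrix, since $\Hom(E,F)\ne0$. Hence the sum of $w$ decreases, a contradiction.

\medskip
It remains to pass from a torsion member to a simple one. Take a torsion member $E$ of minimal length $\ell$. The members preceding it in a window generate $E^\perp$. If $\ell>1$, one of them lies in the factor $\md\k A_{\ell-1}$ of (E1) and is shorter. Thus $\ell=1$.
\end{proof}

In quiver type, Lemmas~\ref{lem:common} and~\ref{lem:descent} show that every complete helix is equivalent to the standard one. For sheaves we need one more step.

\begin{lem}\label{lem:witt}
Let $\cD=\Db(\coh\XX)$, with $\XX$ arbitrary, and let $S$ be an isotropic simple sheaf.
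\begin{enumerate}
\item If $\cD$ has a complete helix, then $S$ is a member of a complete helix.
\item If a simple sheaf $S_0$ is a member of a complete helix, then $S_0$ and $S$ are members of a common complete helix.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $N$. By (E1), the reduction at an isotropic simple sheaf is $\Db(\coh\XX')$, where $\XX'$ has smaller weights.

(2) Suppose that some $\ga^\circ$ sends the tube of $S_0$ to that of $S$. The simples of a tube form one $\tau$-orbit, so $S$ is already a member of the given helix. Otherwise every $\ga S$ is orthogonal to every $\ga'S_0$ and is fixed by transport. So $S$ is an isotropic simple sheaf in $\cD_{S_0}$, which has a complete helix. Apply (1) there, and extend.

(1) If $\XX$ is not domestic, Lemma~\ref{lem:descent} provides $S_0$, and (2) applies. If $\XX$ is domestic, so is the line defining $\cD_S$. Thus $\cD_S$ has a standard helix, and we extend it.
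\end{proof}

Given two complete helices in tubular or wild sheaf type, we may assume that each has a simple member. By Lemma~\ref{lem:witt}, a third complete helix has both of these as members. Lemma~\ref{lem:common} completes the induction step for $e=2$.

\section{Transitivity for larger denominators}\label{sec:three}

Now $e\ge3$, so $\cD$ is Dynkin or tubular. An interval of length $\frac1e$ contains $N/e$ members up to shift. In particular $e$ divides $N$. By Lemma~\ref{lem:common}, it suffices to find a member common to any two classes of complete helices.

We shall use the following observation. \emph{If the orbits of a complete helix are divided into two nonempty sets, then after sliding there are consecutive nonorthogonal blocks, one from each set.} Indeed, since $\cD$ is connected, a window contains nonorthogonal blocks from different sets. Choose such a pair at minimal distance. Slide the set containing the left block to the right by slightly less than this distance.

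\begin{lem}\label{lem:avoid}
Suppose that, in a complete helix, either all blocks are singletons, or there are two orbits and one consists of singletons. Suppose that throughout its class $|\chi(E,F)|\le1$ for members of consecutive blocks from different orbits, whenever one of the blocks is a singleton. Let $K',K''$ be proper $\Ga$-stable subgroups of $K_0$. Then some complete helix in the class has a member outside $K'\cup K''$.
\end{lem}
\begin{proof}
By (E2), mutating $E$ through a consecutive nonorthogonal singleton $F$ gives the class $\pm[E]\pm[F]$. The members generate $K_0$.

First we remove the members in $K'\cap K''$. If all blocks are singletons, use the observation to make such a member $E$ consecutive to a nonorthogonal $F\notin K'\cap K''$. Mutating $E$ through $F$ lowers the number of orbits in $K'\cap K''$. If there are two orbits and one lies in $K'\cap K''$, the other is already outside $K'\cup K''$.

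We may thus assume that each member lies in exactly one of $K'$ and $K''$. Both kinds occur. Make two of different kinds consecutive and nonorthogonal, and mutate through a singleton. The new class lies in neither subgroup.
\end{proof}

\subsection{Dynkin type}
Let $c$ be the Coxeter number. Measure translation along $\ZZ Q$ by path length. This is an integer-valued homomorphism on $\Ga$, with value $2-2c$ at $\omega$. Hence $e$ divides $\gcd(N,2c-2)$. This excludes $E_6$, $E_7$ and $E_8$, and in type $D_N$ it forces $3\mid N$.

In type $A_N$, a full exceptional sequence gives a noncrossing spanning tree on the vertices of an $(N+1)$-gon \cite{Ara}. A shortest edge of this tree is a side of the polygon. The sides form one orbit under $\tau$ and $[1]$. So any two complete helices have a common member.

In type $D_N$, the group $K_0/(1-\tau)K_0$ is the cokernel of the Cartan matrix of the diagram, and has order four. Let $a,b$ be the classes of the two $\tau$-orbits at the fork. All other $\tau$-orbits have classes in one subgroup $M$ of order two. So every complete helix has a member in one of the two fork orbits. If the shift or an element of $\Ga$ exchanges these orbits, we are done.

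Otherwise $N$ is even, the quotient is $\{0,a,b,a+b\}$, and $\Ga$ acts by powers of $\tau$. Then all blocks are singletons. Apply Lemma~\ref{lem:avoid} to the preimages of $M$ and $\langle b\rangle$. It shows that every class of complete helices has a member in the $\tau$-orbit of class $a$.

\subsection{Tubular type}
Since $e\mid N$, the possible pairs $(p,e)$ are $(2,6)$, $(2,3)$, $(3,4)$ and $(4,3)$. Choose $\rho\in\Ga$ of degree $\frac1e$. By \eqref{eq:rot}, $\rho$ identifies $\ZZ^2$ with the Eisenstein integers, or with the Gaussian integers when $e=4$. The norm of $Zx$ is
\[
\Nm(x)=\det(Z\rho x,Zx).
\]

The space $K_0\otimes\RR$ is the sum of the radical and the image $W$ of $1-\tau$, and these are orthogonal for $\chi$. On the radical, $\chi=\frac1p\det$. On $W$, the symmetrized form $(\,,\,)$ is positive definite and $\chi(x,y)=(x,(1-\tau)^{-1}y)$. The operator $(1-\tau)^{-1}$ has norm at most $1/(2\sin(\pi/p))$. Classes $x,y$ of exceptional objects have square length two, so
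\begin{equation}\label{eq:bound}
\bigl|\chi(x,y)-\tfrac1p\det(Zx,Zy)\bigr|\le\frac1{\sin(\pi/p)}.
\end{equation}
The class $x$ of a member satisfies $\chi(\rho^jx,x)=0$ for $0<j<e$. Taking $j=1$ gives
\begin{equation}\label{eq:norms}
\Nm(x)=1\ \ (p=2),\qquad \Nm(x)\in\{1,2\}\ \ (p=3),\qquad\Nm(x)\in\{1,3,4\}\ \ (p=4).
\end{equation}

The inequality assumed in Lemma~\ref{lem:avoid} holds here. If one block is a singleton and the other is not, it follows from semidefiniteness. If both are singletons, semidefiniteness gives $|\chi(E,F)|\le2$. In the case of equality, repeated mutation gives members of classes $\pm([E]+j\delta)$ for all $j$, with $\delta$ a nonzero radical vector. This contradicts \eqref{eq:norms}.

An element $\phi\in\Ga_0$ acts trivially on the radical and preserves each $\cT_\theta$. The space $W$ is spanned by the differences of quasi-simples lying in a common tube of $\cT_\theta$. Suppose that $\phi$ fixes $s$ exceptional quasi-simples and $u$ tubes of rank greater than one in $\cT_\theta$. Then its trace on $K_0$ is
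\begin{equation}\label{eq:trace}
\tr\phi=2+s-u .
\end{equation}
The trace is also the number of members, up to shift, that $\phi$ fixes in a window of any complete helix.

\medskip\noindent\textbf{(1) The case $(p,e)=(2,6)$.}
Here \eqref{eq:RR} reads $\chi(x,y)-\chi(y,x)=\det(Zx,Zy)$. For a member $x$ we get $(x,\rho x)=(x,\rho^2x)=-1$ and $(x,\rho^3x)=0$. So $v=x+\rho x+\rho^2x$ has $(v,v)=0$ but $(v,\rho^3x)=-2$. This contradicts semidefiniteness. Hence there is no complete helix.

\medskip\noindent\textbf{(2) The case $(p,e)=(2,3)$.}
The phases of the units form one orbit under $\Ga$ and the shift. Fix one of them, $\theta$. By \eqref{eq:norms}, a window has exactly two members in $\cT_\theta$, up to shift. They lie in different tubes, since the two quasi-simples of a tube of rank two form no exceptional pair. Say that the helix \emph{uses} these two tubes. Helices that use a common tube have a common member.

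Suppose that $\Ga_0$ acts trivially on $K_0$. There are then two orbits, each using one tube. Make a nonorthogonal pair $E,F$ consecutive. It generates a category of type $A_2$, with three indecomposables up to shift. Any two of these form an exceptional pair in a suitable order. So the class of the helix uses three different tubes. There are four tubes of rank two, so any two classes use a common one.

Otherwise some $\phi\in\Ga_0$ has trace zero. It exchanges the two tubes used by any complete helix. By \eqref{eq:trace}, it fixes the other two. So all complete helices use the same pair.

\medskip\noindent\textbf{(3) The case $(p,e)=(3,4)$.}
If $\Ga_0$ acted nontrivially on $K_0$, some $\phi$ would act as an involution of trace zero. But an involution fixes all quasi-simples of any tube of rank three that it preserves, contradicting \eqref{eq:trace}. So there are two orbits of singletons, and $\rho^4=\tau^{-1}$ on $K_0$.

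A consecutive nonorthogonal pair and its mutation give three members, with classes $x$, $y$ and $x\pm y$ up to sign. They cannot all have odd norm. So each class of helices has a member $E$ of norm two. Such a member is quasi-simple in a tube of rank three. The phases of the vectors of norm two form one orbit under $\Ga$ and the shift, so we may assume that $E$ lies in a fixed $\cT_\theta$.

The element $\psi=\rho^2[1]$ preserves $\cT_\theta$, and $\psi^2$ acts on its exceptional objects as $\tau^{-1}$. We claim that $\psi$ moves the tube of $E$. If not, $\psi^3E=E$, so $x=[E]$ satisfies $\rho^6x=-x$. Then $\chi(\rho x,x)=0$ and $\chi(\rho^9x,x)=-\chi(\rho^3x,x)=0$. Formula \eqref{eq:RR} gives $\chi(\rho^5x,x)=2$. This violates \eqref{eq:bound}, since $2-\frac23>\frac2{\sqrt3}$.

Thus $\psi$ acts on the three tubes of rank three as a transposition, and $E$ lies in one of the two exchanged tubes. Their quasi-simples form one $\psi$-orbit. So all classes have a common member.

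\medskip\noindent\textbf{(4) The case $(p,e)=(4,3)$.}
The permutations of the ten exceptional quasi-simples of $\cT_\theta$ that commute with $\tau$ form a $2$-group. Hence blocks have one or two elements, and Lemma~\ref{lem:avoid} applies.

Let $\mathbb L$ be the Picard group of $\XX$. It has generators $\vec x_1,\vec x_2,\vec x_3$ with $2\vec x_1=4\vec x_2=4\vec x_3$, and dualizing element $\vec x_1-\vec x_2-\vec x_3$. Rank and determinant give
\[
M:=K_0/(1-\tau)K_0\cong\ZZ\oplus\mathbb L/\langle\vec x_1-\vec x_2-\vec x_3\rangle\cong\ZZ^2\oplus\ZZ/2 .
\]
The element of order two is the difference of two simple sheaves, one from each tube of rank four. As autoequivalences are transitive on phases, the same description holds in every $\cT_\theta$.

Since $\rho$ has no nonzero fixed vector in $\ZZ^2/2\ZZ^2$, the image of the torsion subgroup in $M/2M$ has a unique $\rho$-stable complement. Projection along it defines a $\Ga$-invariant homomorphism $\epsilon:K_0\to\ZZ/2$. In each $\cT_\theta$, it is nonzero on the quasi-simples of exactly one of the two tubes of rank four.

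Apply Lemma~\ref{lem:avoid} to $K'=\ker\epsilon$ and $K''=\{x: 3\mid\Nm(x)\}$. Each class has a member $E$ with $\epsilon(E)\ne0$ and norm one or four.

Suppose that the norm is four. An object of quasi-length two in a tube of rank four lies in $K'$. So $E$ is quasi-simple in a tube of rank two, and we may take it to be a simple sheaf. Then $\rho E$ is an indecomposable bundle of rank two with $\Hom^*(\rho E,E)=0$. It lies in $(\tau^{-1}E)^\perp$. By (E1), it is an indecomposable bundle of rank two on a line of weight type $(4,4)$. But all indecomposable bundles on a line with two weights have rank one.

So $E$ has norm one. Up to $\Ga$ and the shift its phase is fixed, and then $\epsilon$ determines its tube. Again all classes have a common member.

\medskip
This completes the proof of Theorem~\ref{thm:trans}.\qed

\section{Lifting to a derived equivalence}\label{sec:lift}

Let $R=\wh B$ and $g$ be as in Theorem~\ref{thm:main}. Let
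\[
q:\wt\cD=\Db(\md R)\longrightarrow\cD=\umod R
\]
be the quotient by the perfect complexes. The following comparison is of the kind used by Orlov \cite{Orl}.

\begin{lem}\label{lem:tate}
If $X,Y\in\wt\cD$ and $\Hom^*(Y,\nu X)=0$, then $q$ is bijective on $\Hom^*(X,Y)$.
\end{lem}
\begin{proof}
Let $I$ be a bounded below injective resolution of $X$. Its brutal truncations give triangles $I^{>r}\to X\to I^{\le r}$ with $I^{\le r}$ perfect. Any map from $X$ to a perfect complex factors through some $I^{\le r}$. Hence
\[
\Hom(qX,qY[i])=\varinjlim_r\Hom(I^{>r},Y[i]).
\]
For fixed $j$ and large $r$ we have
\[
D\Hom(I^{\le r},Y[j])\cong\Hom(Y[j],\nu I^{\le r})\cong\Hom(Y[j],\nu X)=0 .
\]
Apply this with $j=i$ and $j=i+1$.
\end{proof}

Let $\Ga$ be the group of permutations of the exceptional objects of $\cD$ generated by $G$ and $\nu$. The simples of a layer form a full exceptional sequence. By (E3), $\Ga$ acts faithfully on the simple modules. It is therefore a symmetry group, with $\omega=\nu^{-1}$ and with $\deg$ equal to minus the jump. For a height $h$, placing $S_x$ at position $h(x)$ gives a complete helix, the \emph{helix of simples}.

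A \emph{lift} of a helix $\cA$ is a family of triangulated subcategories $\wt\cA_t\subset\wt\cD$ with the following properties. They generate $\wt\cD$. The functors $g$ and $\nu$ shift the index by their degrees. Finally,
\[
q\wt\cA_t=\cA_t,\qquad\Hom^*(\wt\cA_t,\wt\cA_s)=0\quad\text{for all }t>s .
\]
Since $\nu\wt\cA_s=\wt\cA_{s-1}$, Lemma~\ref{lem:tate} shows that
\begin{equation}\label{eq:window}
q\text{ is bijective on }\Hom^*(\wt\cA_s,\wt\cA_t)\text{ whenever }t>s-1 .
\end{equation}

\begin{lem}\label{lem:lift}
Every complete helix has a lift.
\end{lem}
\begin{proof}
The helix of simples is lifted by the simples themselves. A lift of $\cA$ contracts to a lift of $f_*\cA$. Conversely, let $(\wt{\mathcal B}_s)$ be a lift of $f_*\cA$. By \eqref{eq:window}, $q$ is an equivalence $\wt{\mathcal B}_s\to(f_*\cA)_s$. So the categories $\{X\in\wt{\mathcal B}_{f(t)}\mid qX\in\cA_t\}$ form a lift of $\cA$. Now use Theorem~\ref{thm:trans}.
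\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is Rickard's theorem \cite{Ric89}. The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(4) is Proposition~\ref{prp:recover}.

Assume (4). Put $R'=\wh{B'}$, and let $U:\umod R'\to\cD$ be a triangle equivalence with $UG'\cong GU$. It identifies the two symmetry groups. Let $h$ be a height on $R'$. The objects $US'_x$, placed at $h(x)$, form a complete helix of $\cD$. Choose a lift, and let $X_x\in\wt\cA_{h(x)}$ be the object with $qX_x\cong US'_x$. Then $gX_x\cong X_{g'x}$ and $\nu X_x\cong X_{\nu x}$.

\medskip\noindent\textbf{(1) The new heart.}
We have
\[
\Hom(X_x,X_y[i])\cong\Ext^i_{R'}(S'_x,S'_y)\quad\text{for all }x,y,i .
\]
For $h(y)<h(x)$ both sides vanish. Otherwise both equal the stable morphism space, by \eqref{eq:window} for $R$ and for $R'$. The $X_x$ also generate $\wt\cD$. Hence their extension closure $\cM$ is the heart of a bounded $t$-structure, and it is a length category with the $X_x$ as its simples \cite[Section~3.2]{RR}. It is stable under $g$ and $\nu$.

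\medskip\noindent\textbf{(2) Its projective objects.}
Fix $x$ and put $t=h(x)$. The composition factors of $\rad P'_x$ have heights in $(t,t+1]$. By \eqref{eq:window}, $U(\rad P'_x)$ lifts to an iterated extension $Y_x$ of the corresponding $X_y$. The isomorphism $S'_x\to(\rad P'_x)[1]$ of the stable category lifts to a map $X_x\to Y_x[1]$. Complete it to a triangle
\[
Y_x\longrightarrow T_x\longrightarrow X_x\longrightarrow Y_x[1].
\]
Then $T_x\in\cM$, and $T_x$ is perfect because $qT_x=0$.

For $h(y)>t$, formula \eqref{eq:window} gives $\Hom^*(T_x,X_y)=\Hom^*(qT_x,qX_y)=0$. For $h(y)\le t$, semiorthogonality gives $\Hom^*(T_x,X_y)=\Hom^*(X_x,X_y)$. This is $\k$ in degree zero if $y=x$, and it is zero otherwise. Thus $T_x$ is a projective cover of $X_x$ in $\cM$, and $\Hom(T_x,\cM[i])=0$ for $i\ne0$.

Let $R''$ be the full subcategory on the $T_x$. Then $\cM\simeq\md R''$, and the realization functor of \cite{BBD} is an equivalence $\Db(\md R'')\to\wt\cD$. The $X_y$ form finitely many $\nu$-orbits, so their cohomology is uniformly bounded. For each perfect complex $X$ over $R$, therefore, $\Hom(X,X_y[i])=0$ for all $y$ once $i$ is large. So $X$ is perfect over $R''$. Consequently $R''$ is a tilting subcategory, and we obtain a triangle equivalence $W:\umod R''\to\cD$ that sends the simples to the $US'_x$.

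\medskip\noindent\textbf{(3) The orbit algebra.}
The functor $\nu$ restricts to a Serre functor of $R''$. Nonzero maps between distinct $T_x$ decrease the height, and each $\End T_x$ is $\k$. So the $T_x$ with $0\le h(x)<1$ form a triangular layer. By Lemma~\ref{lem:layer} and Happel's equivalence, $R''$ is the repetitive category of a piecewise hereditary algebra.

The functor $g$ induces an automorphism $g''$ of $R''$, and $Wg''\cong GW$ as linear functors. By Lemma~\ref{lem:simples}, $W^{-1}U$ is induced by an isomorphism $f:R'\to R''$. The isomorphisms $fg'$ and $g''f$ induce isomorphic stable equivalences. By the same lemma they are naturally isomorphic. Hence $\La'\cong R''/\langle g''\rangle$.

Finally, a tilting subcategory stable under $g$ yields a derived equivalence between $R/\langle g\rangle$ and $R''/\langle g''\rangle$, by \cite[Theorem~4.11]{A11}; see also \cite[Appendix~A]{A26}. Explicitly, the pushdowns of representatives of the $g$-orbits of the $T_x$ form a tilting complex with endomorphism algebra $R''/\langle g''\rangle$. This proves (1).
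\end{proof}

\section{Admissible groups and closure under stable equivalence}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{thm:closed}\textup{(1)}]
Let $\Pi_0$ be the subgroup of elements of jump zero. It acts faithfully on the finite set of $\nu$-orbits, so it is finite, and $\Pi/\Pi_0\cong\ZZ$. By Lemma~\ref{lem:height}, we may replace $B$ by a $\Pi_0$-stable layer. Then $C=B/\Pi_0$ is a triangular layer of the selfinjective category $\wh B/\Pi_0$. So $\wh B/\Pi\cong\wh C/\langle f\rangle$, where $f$ has positive jump. It remains to show that $C$ is piecewise hereditary.

There is a $\Pi_0$-stable hereditary heart $\cH\subset\Db(\md B)$. In quiver type, take an invariant section by Lemma~\ref{lem:height}. In the other types, an autoequivalence of finite order preserves $\coh\XX$.

Let $\Phi$ be pull-up from $C$ to $B$, and let $\Psi$ be pushdown. They are adjoint on both sides, so $\Phi$ commutes with the Serre functors. Moreover, $\Phi$ preserves coproducts, detects zero objects, and detects bounded finite-dimensional cohomology. The composite $\Phi\Psi=\bigoplus_{\phi\in\Pi_0}\phi$ is exact for $\cH$. Under these conditions, \cite[Theorem~2.1.2]{Pol} gives a bounded $t$-structure on $\Db(\md C)$ whose two halves are the preimages under $\Phi$ of those of $\cH$.

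For $X$ in its heart, $\Se X$ has cohomology only in degrees $-1$ and $0$, since this holds for $\Se\Phi X$. So $\Hom(X,Y[i])\cong D\Hom(Y[i],\Se X)=0$ for $X,Y$ in the heart and $i\ge2$. The heart is therefore hereditary, and its realization functor is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}\textup{(2)}]
Let $\La'$ be stably equivalent of Morita type to $\La=\wh B/\langle g\rangle$. The covering gives $\La$ a $\ZZ$-grading. By Rouquier's transfer of gradings \cite{Rou}, there is a grading of $\La'$ for which the graded stable categories are triangle equivalent, compatibly with the degree shift. Thus $\La'=R'/\langle g'\rangle$, where $R'$ is locally bounded and selfinjective, $\umod R'\simeq\cD$, and $g'$ induces $G$. Since $\cD$ is connected and $R'$ has no simple projectives, $R'$ is connected.

Define $d(x)$ by $S_x\in\cH[d(x)]$. Then $d$ is nondecreasing along arrows, and $d(\nu x)>d(x)$. Suppose that the quiver of $R'$ has an oriented cycle. Then $d$ is constant on it. The modules supported on the cycle form a Serre subcategory $\cW$, whose image in $\cD$ lies in one shift of $\cH$. The groups $\Ext^2_\cW$ embed into those of $R'$, so they vanish. Thus $\cW$ is the module category of a finite-dimensional hereditary algebra with an oriented cycle, which is absurd.

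Hence the simples are rigid, and so exceptional, in $\cD$. A positive power of $G$ agrees with a positive power of $\nu$ on exceptional objects. So $R'$ has finitely many $\nu$-orbits.

Let $Y$ be the set of successors of one vertex. Since $R'(y,\nu y)\ne0$, we have $\nu Y\subset Y$. If $R'(z,y)\ne0$ with $y\in Y$, then $R'(y,\nu z)\ne0$. By connectedness, $Y$ meets every $\nu$-orbit. It contains no whole orbit, because $d$ is bounded below on $Y$. So $C=Y\setminus\nu Y$ is a finite triangular layer. Then $R'\cong\wh C$ and $\Db(\md C)\simeq\cD$, as required. The last assertion of the theorem follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Consequences and examples}\label{sec:ex}

We determine the types that occur for non-Dynkin quivers. Sections adapted to a root of $\tau$, as used below, also appear in \cite[Section~6]{Han}.

\begin{prp}\label{prp:real}
Let $Q$ be a connected acyclic non-Dynkin quiver, and let $G$ be a triangle autoequivalence of $\cD=\Db(\md\k Q)$. Then $(\cD,G)$ is the type of an orbit algebra if and only if $G^a$ and $\nu^b$ agree on the objects of $\cV$ for some $a,b>0$. In that case the jump $b/a$ lies in $\frac12\ZZ$.
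\end{prp}
\begin{proof}
Necessity follows from (E3). Conversely, $G$ and $\nu$ generate a symmetry group $\Ga$ with $e\le2$. By Lemma~\ref{lem:simples}, it suffices to find a tilting object whose simples, together with their $\nu$-translates, form a $\Ga$-stable set. Let $T$ be the section $h^{-1}[0,1)$ of the standard helix, and let $H=\End T$. If $e=1$, then $T$ will do.

Let $e=2$ and $\deg\rho=\frac12$. Write $T=T_0\oplus T_1$, where $T_0$ has heights in $[0,\frac12)$ and $T_1=\rho^\circ T_0$. Put $\cW=\{M\in\md H\mid\Hom(T_1,M)=0\}$, which is $\md\End T_0$. Let $\cS$ be its set of simples, and let $I$ be its minimal injective cogenerator. Put
\[
T'=(T_1\oplus\tau^{-1}I)[-1]=\rho T_0\oplus\Se^{-1}I .
\]
The two summands are tilting objects in the two terms of $\cD=\langle\rho\Db(\cW),\omega\Db(\cW)\rangle$. Each indecomposable summand of $\tau^{-1}I$ is either an $H$-module or the shift of a summand of $T_0$. Since $T_1$ is projective and $\Hom^*(T_1,T_0)=0$, it follows that $T'$ is tilting.

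By semiorthogonality and Serre duality, $\Hom^*(T',S)$ is one-dimensional and lies in degree zero for each $S\in\cS\cup\rho\cS$. So these are the simples of $\End T'$. Their $\nu$-translates form the $\Ga$-orbit of $\cS$.
\end{proof}

\begin{cor}\label{cor:tree}
Let $\Delta$ be a tree that is not a Dynkin diagram. The derived equivalence classes of orbit algebras of type $\Delta$ correspond bijectively to the pairs $(n,[\sigma])$ with the following properties: $n$ is a positive element of $\frac12\ZZ$, $[\sigma]$ is a conjugacy class in $\Aut(\Delta)$, and $n$ is an integer exactly when $\sigma$ fixes a vertex.
\end{cor}
\begin{proof}
By \cite{MY}, the derived Picard group is $\Aut(\ZZ\Delta,\tau)\times\ZZ$. Colour $\Delta$ by $\ZZ/2$, and label the vertices of $\ZZ\Delta$ by the pairs $(i,v)$ for which $i$ has the parity of $v$. Its automorphisms are $(i,v)\mapsto(i+j,\sigma v)$, where $j$ is odd exactly when $\sigma$ exchanges the colours. This happens exactly when $\sigma$ fixes no vertex. For $G=G_0[m]$, Proposition~\ref{prp:real} requires $m>0$ and $j=-m$. Put $n=m/2$ and apply Theorem~\ref{thm:main}.
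\end{proof}

For example, in type $\wt D_r$ with $r$ odd, two of the five conjugacy classes of graph automorphisms do not occur in \cite[Section~7]{A26}. Corollary~\ref{cor:tree} shows that they are precisely the classes occurring for each jump in $\frac12+\ZZ_{\ge0}$. For the other affine trees all jumps are integers.

\end{document}
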